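\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rT}{\mathrm{T}}
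\newcommand{\rSO}{\mathrm{SO}}
\newcommand{\GR}{\mathrm{G}^{\mathbb{R}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gR}{\mathfrak{g}^{\mathbb{R}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ell}{Ell}

\begin{document}

\title[A stable Haupt theorem for VHS]{A stable Haupt theorem for variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which representations of a surface group are monodromies of complex variations of Hodge structure when the complex structure of the surface is free to vary. For every period domain of a simple group, we show that a representation becomes such a monodromy after attaching handles with arbitrarily small holonomy, and that the degrees of the Hodge bundles can be prescribed. The only constraints are Griffiths positivity and the topological class of the representation. If the domain is not Hermitian symmetric, then every representation occurs. It follows that the Toledo invariant of Hodge bundles is a continuous function of the monodromy, and that variations of Hodge structure minimize area, only in the Hermitian case. We also find integral variations of geometric origin with the same monodromy and different Toledo invariants.
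\end{abstract}

\maketitle

\section{Introduction}

A theorem of Haupt \cite{Haupt}, rediscovered by Kapovich \cite{Kapovich}, describes the characters of a surface group which are the periods of a holomorphic $1$-form for some complex structure. The nonabelian version of this problem asks which representations are the monodromy of a complex variation of Hodge structure, and what the monodromy remembers about the variation. For $\mathrm{PSL}_2\R$ this is the holonomy problem for branched hyperbolic structures, on which there has been much recent progress (see \cite{DeroinTholozan,Faraco,Lin}). For general groups, Simpson proved that the real Zariski closure of the monodromy is of Hodge type \cite{localsystems}. The locus of complex structures on which a given representation underlies a variation is studied in \cite{SimpsonFiltration,HSYZ}, and isomonodromic deformations of Higgs bundles in \cite{CTW}. Landesman and Litt \cite{LandesmanLitt} showed that a nonunitary variation of small rank does not survive a general isomonodromic deformation.

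A variation of Hodge structure also has discrete invariants, namely its Hodge numbers and the degrees of its Hodge bundles. Biquard, Collier, Garc\'{\i}a-Prada and Toledo \cite{BCGT} single out one degree, the Toledo invariant. They bound it by the Arakelov--Milnor inequality and determine the monodromy when it is maximal. For Hermitian symmetric domains this invariant is a characteristic number of the monodromy. For other period domains it is defined through the Hodge bundle, and one would like to know how it is related to the monodromy away from the maximal case. In this paper we determine all relations between monodromy and degrees that persist when handles are added to the surface.

To state the results, let $\rG$ be a complex simple Lie group of adjoint type and let $\fg=\bigoplus_j\fg_j$ be the canonical $\Z$-grading of a proper parabolic subalgebra. Let $D=\GR/\rH_0^\R$ be the associated period domain, with $\GR$ connected. It is a Hermitian symmetric domain exactly when $\fg_2=0$. A variation of Hodge structure in $D$ over a compact Riemann surface corresponds to a polystable Hodge bundle $(E,\varphi)$ of type $(\rG_0,\fg_1)$. Its \emph{degree} is the topological type $d\in\pi_1(\rG_0)$ of $E$. Each simple root $\alpha$ of $\fg_1$ gives a coordinate $d_\alpha$, and the Toledo invariant is a positive multiple of $\sum_\alpha d_\alpha$.

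There are two familiar restrictions. If the monodromy $\rho$ is Zariski dense, then $d$ is \emph{negative}, meaning that all $d_\alpha<0$; this is Griffiths positivity. Also, the image $[d]$ of $d$ in $\pi_1(\GR)$ is the topological class $c(\rho)$ of the flat bundle.

Write $\pi_g$ for the fundamental group of a closed oriented surface of genus $g$. Representations $\rho$ of $\pi_n$ and $\varepsilon$ of $\pi_k$ have a connected sum $\rho\cs\varepsilon$, which is a representation of $\pi_{n+k}$. Our main result says that, stably, there are no other restrictions.

\begin{theoremA}[Theorem \ref{thm realization}]
Let $\rho:\pi_n\to\GR$ be any representation and let $d$ be any negative degree with $[d]=c(\rho)$. For every sufficiently large $k$, there are representations $\varepsilon:\pi_k\to\GR$, arbitrarily close to the trivial one, such that $\rho\cs\varepsilon$ has dense image and is the monodromy of a variation of Hodge structure in $D$ of degree $d$.

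If $D$ is not Hermitian symmetric, then every $\rho$ admits infinitely many such degrees, with unbounded Toledo invariant. If $D$ is Hermitian symmetric, there is one if the Toledo invariant of $\rho$ is negative, and none otherwise.
\end{theoremA}

The representation $\rho$ is not perturbed and need not be reductive. The number $k$ does not depend on how small $\varepsilon$ is required to be.

\begin{example}\label{ex weight two}
Take $D=\rSO_0(2p,q)/(\mathrm U_p\times\rSO_q)$ with $p\geq2$ and $q\geq3$. Its points are Hodge structures of weight two with Hodge numbers $(p,q,p)$. A Hodge bundle has the form $V\oplus W\oplus V^*$, and its Toledo invariant is $2\deg V$. A representation in $\rSO_0(2p,q)$ determines $\deg V$ modulo $2$ through a Stiefel--Whitney class. By Theorem A, after attaching small handles, every negative integer of the correct parity occurs as $\deg V$.
\end{example}

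The same method shows that the monodromies belonging to different Hodge numbers and degrees accumulate on one another.

\begin{theoremB}[Theorem \ref{thm dense} and Corollary \ref{cor dichotomy}]
Let $D_1,\dots,D_N$ be period domains of the same group $\GR$, with negative degrees $d_1,\dots,d_N$ of the same topological class. For all large $g$ there is a nonempty open subset of $\Hom(\pi_g,\GR)$ in which, for each $i$, the monodromies of variations in $D_i$ of degree $d_i$ are dense. Moreover, the following are equivalent for a period domain $D$:
\begin{itemize}
\item $D$ is Hermitian symmetric;
\item in every genus, the Toledo invariant of variations in $D$ is given by a continuous function on $\Hom(\pi_g,\GR)$;
\item the harmonic map of every variation in $D$ minimizes area among equivariant maps.
\end{itemize}
\end{theoremB}

For instance, for $p,p'\geq 2$ the first statement applies to the Hodge numbers $(p,2p',p)$ and $(p',2p,p')$. For arithmetic monodromy no perturbation is needed, and the Toledo invariant is not a function of the monodromy at all. Let $\one^k$ denote the trivial representation of $\pi_k$.

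\begin{theoremC}[Theorem \ref{thm integral}]
For infinitely many $(p,q)$ there is an arithmetic lattice $\Gamma<\rSO_0(2p,q)$, with $H_2(\Gamma,\Z)$ finite, which has the following property. Let $\rho:\pi_n\to\Gamma$ be a surjection which vanishes on $H_2$, and let $N\geq1$. For all large $k$ there are $N$ complex structures for which $\rho\cs\one^k$ is the monodromy of an integral variation of Hodge structure of geometric origin, with Toledo invariants in the ratio $1:2:\dots:N$.
\end{theoremC}

\begin{remark}
These results are stable ones. We do not characterize the monodromies in a fixed genus, and we give no bound for $k$. Some dependence of $k$ on $d$ is forced by the Arakelov--Milnor inequality. One cannot take $\varepsilon=\one^k$ in Theorem A, as the case of a trivial $\rho$ shows.
\end{remark}

The difficulty in Theorem A is that, for non-Hermitian $D$, the monodromies of a given degree have large codimension in the character variety (see Remark \ref{rem codim}). Being close to one of them is therefore not enough. The main step is Theorem \ref{thm containing}: every finitely generated subgroup of $\GR$ lies in the monodromy group of a variation of any prescribed negative degree, and this variation can be chosen so that trivial handles may be inserted without changing the degree. We obtain it in \S\ref{sec symmetric} from Hodge bundles with a symmetry of order four. Half of the symmetry is given up to make the monodromy move, and the other half is kept to insert the handles.

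It then remains to change the marking of the surface, which is done in \S\ref{sec orbits}. The ideas used there come from earlier work. Kapovich \cite{Kapovich} approached Haupt's theorem through orbit closures of the mapping class group. The stable classification of surjections from surface groups is due to Livingston \cite{Livingston} and Zimmermann \cite{Zimmermann} (see also \cite[\S6]{DunfieldThurston}). The use of spare generators follows Gelander and Minsky \cite{GelanderMinsky}, who treat free groups. The approximation of twist flows by Dehn twists follows Goldman and Xia \cite{GoldmanXia} and March\'e and Wolff \cite{MarcheWolff}.

\section{Hodge bundles, degrees and folds}\label{sec prelim}

Throughout the paper, $\rG$ is a complex simple Lie group of adjoint type, $B$ is the Killing form of $\fg$, and $r=\dim_\C\fg$. The main references for this section are \cite{BCGT,localsystems}.

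\subsection{Gradings and degrees}
Fix a Cartan subalgebra, a system of simple roots, and a nonempty set $\Pi_1$ of simple roots. Let $\omega_\alpha$ be the fundamental coweight of $\alpha$. The eigenspaces of $\ad\zeta$, where $\zeta=\sum_{\alpha\in\Pi_1}\omega_\alpha$, define a grading $\fg=\bigoplus_j\fg_j$. The centralizer $\rG_0$ of $\zeta$ is connected, and the $\omega_\alpha$ with $\alpha\in\Pi_1$ are a basis of the center of $\fg_0$. We have
\[\fg_1=\bigoplus_{\alpha\in\Pi_1}\fu_\alpha,\]
where $\fu_\alpha$ is an irreducible $\rG_0$-module on which the center acts through $\alpha$. The spaces $\fg_0$ and $\fg_{\pm1}$ generate $\fg$.

Let $\GR$ be the connected real form whose Cartan involution is $(-1)^j$ on $\fg_j$. Let $\rH^\R$ be its maximal compact subgroup and $\rH_0^\R=\rG_0\cap\GR$, which is a compact form of $\rG_0$. A \emph{variation in $D=\GR/\rH_0^\R$} over a compact Riemann surface $Y$ consists of a representation $\rho:\pi_1(Y)\to\GR$ and a $\rho$-equivariant holomorphic map $\widetilde Y\to D$ which is horizontal, that is, tangent to the distribution defined by $\fg_1$. Its Hodge bundle is a holomorphic $\rG_0$-bundle $E$ together with a section
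\[\varphi=\sum_{\alpha\in\Pi_1}\varphi_\alpha\in H^0(E(\fg_1)\otimes K_Y).\]

The degree $d\in\pi_1(\rG_0)$ of $E$ is represented by a cocharacter, and we set $d_\alpha=B(\omega_\alpha,d)$ for $\alpha\in\Pi_1$. This is the degree of $E$ with respect to the character $B(\omega_\alpha,\cdot)$. The Toledo invariant $\tau(d)$ of \cite[\S5]{BCGT} is a fixed positive multiple of $B(\zeta,d)=\sum_\alpha d_\alpha$. We write $[d]$ for the image of $d$ under $\pi_1(\rG_0)=\pi_1(\rH_0^\R)\to\pi_1(\GR)$. The flat bundle of a variation has topological class $c(\rho)=[d]$.

\begin{definition}
A degree $d$ is \emph{negative} if $d_\alpha<0$ for every $\alpha\in\Pi_1$.
\end{definition}

\begin{lemma}\label{lem degrees}
If $\fg_2\neq0$, then every element of $\pi_1(\GR)$ is the class of negative degrees $d$ with $|\tau(d)|$ arbitrarily large. If $\fg_2=0$, then $d\mapsto[d]$ is an isomorphism, and $d$ is negative if and only if $\tau(d)<0$.
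\end{lemma}
\begin{proof}
If $\fg_2=0$, then $\Pi_1$ has one element and $\rH_0^\R=\rH^\R$. Suppose $\fg_2\neq0$, and let $\nu$ be the sum of the coroots of the roots of $\fg_2$. These roots are compact, so $[\nu]=0$. One can pass from any $\alpha\in\Pi_1$ to the highest root through roots, adding one simple root at a time. Hence $\alpha$ occurs in some root of $\fg_2$, and $\nu_\alpha>0$. The map $d\mapsto[d]$ is onto because $\rH_0^\R$ contains a maximal torus of $\rH^\R$. Now replace any $d$ by $d-m\nu$ with $m$ large.
\end{proof}

\subsection{Stability and monodromy}\label{sec facts}
For $s\in i\,\mathrm{Lie}(\rH_0^\R)$, let $\rP_s<\rG_0$ and $\fg_{1,s}\subset\fg_1$ be the parabolic subgroup and the subspace given by the nonpositive eigenvalues of $\ad s$. A holomorphic reduction $\sigma$ of $E$ to $\rP_s$ has a degree $\deg E(\sigma,s)$, defined by the character $B(s,\cdot)$. The pair $(E,\varphi)$ is stable if
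\begin{equation}\label{eq stable}
\deg E(\sigma,s)>0\quad\text{whenever $s\neq0$ and }\varphi\in H^0(E_\sigma(\fg_{1,s})\otimes K_Y).
\end{equation}
For a polystable pair the weak inequality holds, and equality for a central $s$ forces $[s,\varphi]=0$. Polystable pairs are those which solve the Hitchin equations, and they are the Hodge bundles of variations \cite[\S\S4.2--4.3]{BCGT}, \cite{GGM,SimpsonVHS}. The flat connection is $\nabla+\varphi+\varphi^*$, where $\nabla$ is the Chern connection of the solution.

We use two further standard facts from nonabelian Hodge theory \cite{selfduality,localsystems}.
\begin{enumerate}
\item[(H1)] A flat section of a tensor bundle associated to a variation is parallel for $\nabla$ and is annihilated by $\varphi$ and $\varphi^*$.
\item[(H2)] Suppose the monodromy is Zariski dense in $\rG$. Then the $\rG$-Higgs bundle is stable and has no nontrivial automorphism, and its harmonic metric is unique. The complex $E(\fg)\to E(\fg)\otimes K_Y$ has $\HH^0=\HH^2=0$. The harmonic metric depends smoothly on the Higgs bundle, and the nonabelian Hodge correspondence is a local diffeomorphism at this point.
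\end{enumerate}

\begin{lemma}\label{lem necessary}
A variation with Zariski dense monodromy has negative degree.
\end{lemma}
\begin{proof}
Polystability with $s=-\omega_\alpha$ gives $d_\alpha\leq0$. In the case of equality $\varphi_\alpha=0$, so $\omega_\alpha$ is a flat section of the adjoint bundle. This contradicts Zariski density.
\end{proof}

We call a representation \emph{dense} if its image is dense in $\GR$ for the usual topology. We shall recognize dense subgroups by the following result of Breuillard and Gelander \cite[Theorem 2.1]{BreuillardGelander}.

\begin{proposition}\label{prop BG}
There is a neighborhood $\Omega$ of $1$ in $\GR$, on which $\log$ is defined, such that elements of $\Omega$ generate a dense subgroup whenever their logarithms generate $\gR$.
\end{proposition}

\subsection{Connected sums and folds}
Write
\[\pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad\cR_g=\Hom(\pi_g,\GR),\]
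with $[a,b]=aba^{-1}b^{-1}$. We identify a representation with the tuple of its values on the generators. The connected sum $\rho\cs\rho'$ is the concatenation of tuples. The class $c(\rho)$ is locally constant and additive under connected sums. Up to sign, it is the product of the commutators of lifts to the universal cover of $\GR$.

Let $\Aut^+(\pi_g)$ be the group of automorphisms induced by orientation preserving diffeomorphisms which fix the base point. Representations in the same $\Aut^+(\pi_g)$-orbit are called \emph{equivalent}. Let
\[\Mon_g(D,d)\subset\cR_g\]
be the set of monodromies of variations in $D$ of degree $d$, for all complex structures compatible with the orientation. It is invariant under equivalence and conjugation.

\begin{definition}
A variation has a \emph{fold of order $m\geq2$} at $y\in Y$ if, in some coordinate $w$ centered at $y$, a local branch of its period map is a function of $w^m$.

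A \emph{symmetry of order $m$} of $(E,\varphi)$ is an action of $\Z/m$ on $E$ which preserves $\varphi$ and covers a faithful holomorphic action on $Y$. It is \emph{neutral} at a fixed point $y$ if it acts trivially on the fiber $E_y$.
\end{definition}

\begin{lemma}\label{lem fold}
\begin{enumerate}
\item If a variation has Zariski dense monodromy and a symmetry of order $m$ which is neutral at $y$, then it has a fold of order $m$ at $y$.
\item Suppose a variation with monodromy $\rho$ has a fold of order $m$. For every $j\geq0$ there is a variation of the same degree with monodromy $\rho\cs\one^{m(m-1)j/2}$. In the situation of (1), the symmetry extends to the new variation, and $y$ is replaced by $mj+1$ neutral fixed points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (H2), the symmetry preserves the harmonic metric and hence the flat connection. Trivialize the flat bundle over an invariant disc by parallel transport from $y$. The symmetry is the identity in this trivialization, so the period map is invariant under a rotation of order $m$.

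(2) On a disc $\Delta=\{|w|<1\}$ the period map is $f(w^m)$, where $f$ is holomorphic and horizontal. Let $Q$ be a monic polynomial of degree $mj+1$ with simple roots, all in $|z|<1/2$, and put
\[\Delta'=\{(z,v)\mid v^m=Q(z),\ |z|<1\}.\]
Over $|z|>1/2$, the formulas $z=w^m$ and $v=wz^j(Q(z)/z^{mj+1})^{1/m}$ identify $\Delta'$ with $\Delta$, compatibly with the actions of $\Z/m$. By the Riemann--Hurwitz formula, $\Delta'$ has genus $m(m-1)j/2$, and it has one end. Replace $\Delta$ by $\Delta'$, with the trivial flat bundle and the period map $f(z)$. This gives a variation with the stated monodromy and symmetry. On both $\Delta$ and $\Delta'$ the Hodge bundle is pulled back from the $z$-disc, so the degree is unchanged.
\end{proof}

In particular, a fold of order two allows us to add any number of trivial handles.

\section{Symmetric Hodge bundles and their monodromy groups}\label{sec symmetric}

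For this section, fix a negative degree $d$. We prove the following.

\begin{theorem}\label{thm containing}
Let $g_1,\dots,g_q\in\GR$. There is a variation in $D$ of degree $d$, with a fold of order two, whose monodromy group is dense in $\GR$ and contains $g_1,\dots,g_q$.
\end{theorem}

\subsection{Hodge bundles with a symmetry of order four}
Let $X$ be a compact Riemann surface of genus $h$. Let $p:Y\to X$ be a cyclic cover of degree four with two branch points, whose local monodromies are $1$ and $-1$ in $\Z/4$. Let $\iota$ generate the Galois group and let $y_0,y_1$ be the two ramification points. The genus of $Y$ is $4h$, and the eigensheaf decomposition of $p_*\cO_Y$ is $\cO_X\oplus L_1\oplus L_2\oplus L_3$ with $\deg L_i=-1$. For a section $w$ of an equivariant vector bundle, put $\Tr w=\sum_{l=0}^3(\iota^l)^*w$.

\begin{lemma}\label{lem trace}
Let $F$ be a subbundle of rank $\ell$, not necessarily invariant, of an equivariant vector bundle on $Y$. If $\Tr w=0$ for all $w\in H^0(F)$, then $h^0(F)\leq3\ell(h+1)$.
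\end{lemma}
\begin{proof}
Let $R$ be a divisor of $h+1$ distinct points of $X$ which are not branch points. By Riemann--Roch each $L_i(R)$ has a nonzero section. Thus there are nonzero meromorphic functions $u_0=1,u_1,u_2,u_3$ on $Y$, one in each eigenspace of $\iota$, with poles bounded by $p^*R$.

Choose three of the four points over each point of $R$, and suppose that $w\in H^0(F)$ vanishes at all of them. Since $\Tr w=0$, it vanishes on $p^*R$. Then each $u_iw$ is a holomorphic section of $F$, so $\Tr(u_iw)=0$. These four equations say that the four eigencomponents of $w$ vanish. Hence evaluation at the $3(h+1)$ chosen points is injective on $H^0(F)$.
\end{proof}

The next lemma is an equivariant form of the classical bound for the degrees of subbundles of a general bundle (see \cite{Lange}). It is important that the reductions need not be invariant.

\begin{lemma}\label{lem general}
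There is an equivariant $\rG_0$-bundle $E$ of degree $d$ on $Y$, with trivial action on $E_{y_1}$, which has the following property. If $\rL<\rG_0$ is a proper parabolic or proper reductive algebraic subgroup and $\sigma$ is a holomorphic reduction of $E$ to $\rL$, then
\[\deg E_\sigma(\fg_0/\fl)\geq(h-4)\dim(\fg_0/\fl).\]
In particular, if $h\geq5$, then $E$ has no reduction to a proper reductive subgroup.
\end{lemma}
\begin{proof}
Extend the structure group of the equivariant line bundle $\cO_Y(y_0)$ by a cocharacter representing $d$. This gives an equivariant bundle of degree $d$ with trivial action over $y_1$. Equivariant bundles on a curve are unobstructed. Hence this one belongs to a family $(E_t)$ over a smooth connected variety $S$ whose Kodaira--Spencer map is onto the invariant subspace $H^1(E_t(\fg_0))^\iota$ at every point. The degree and the triviality of the action over $y_1$ are constant in the family.

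There are countably many conjugacy classes of subgroups $\rL$ as in the statement. For each of them, the pairs $(t,\sigma)$ are parametrized by countably many schemes of finite type over $S$. Decompose these into smooth locally closed subvarieties. By Sard's theorem we can choose $t\in S$ which is a regular value of all the projections to $S$. Put $E=E_t$.

Let $\sigma$ be a reduction of $E$ to $\rL$, and let $N=E_\sigma(\fg_0/\fl)$, of rank $\ell$. By the choice of $t$, the reduction extends along every invariant first order deformation of $E$. This means that the map $H^1(E(\fg_0))^\iota\to H^1(N)$ is zero. By Serre duality, every section of the subbundle $N^*\otimes K_Y$ of $E(\fg_0)^*\otimes K_Y$ has trace zero. Lemma \ref{lem trace} and Riemann--Roch give
\[\ell(4h-1)-\deg N\leq h^0(N^*\otimes K_Y)\leq3\ell(h+1),\]
which is the required inequality. If $\rL$ is reductive, then it acts on $\det(\fg_0/\fl)$ through a character of finite order, so $\deg N=0$. Since $\rG_0$ is connected we have $\ell>0$, and this is impossible for $h\geq5$.
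\end{proof}

\begin{proposition}\label{prop seed}
If $h$ is sufficiently large, then $Y$ carries a variation of degree $d$ with Zariski dense monodromy and a symmetry of order four which is neutral at $y_1$.
\end{proposition}
\begin{proof}
Let $E$ be as in Lemma \ref{lem general}. The degree of $E(\fu_\alpha)$ depends only on $d$. For large $h$ we therefore have
\[h^0(E(\fu_\alpha)\otimes K_Y)\geq(4h-1)\dim\fu_\alpha+\deg E(\fu_\alpha)>3(h+1)\dim\fu_\alpha.\]
By Lemma \ref{lem trace} there is a nonzero invariant section $\varphi_\alpha$. Put $\varphi=\sum_\alpha\varphi_\alpha$.

We check \eqref{eq stable}. Write $s=s_0+s_1$, with $s_0$ central and $s_1\in[\fg_0,\fg_0]$. The character $B(s_1,\cdot)$ is a nonnegative combination of the characters $\det(\fg_0/\mathfrak q)$, where $\mathfrak q$ runs over the maximal parabolic subalgebras containing $\mathrm{Lie}(\rP_s)$. Indeed, these characters are positive multiples of fundamental weights. By Lemma \ref{lem general},
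\[\deg E(\sigma,s_1)\geq\kappa(h-4)|s_1|\]
for a constant $\kappa>0$ depending only on the grading.

Suppose $\varphi$ is a section of $E_\sigma(\fg_{1,s})\otimes K_Y$. Since $\varphi_\alpha\neq0$, the element $s$ has a nonpositive eigenvalue on $\fu_\alpha$. Thus $\alpha(s_0)\leq C|s_1|$, where $C$ also depends only on the grading. As $s_0=\sum_\alpha\alpha(s_0)\omega_\alpha$ and $d_\alpha<0$, we obtain
\[\deg E(\sigma,s)=\sum_\alpha\alpha(s_0)d_\alpha+\deg E(\sigma,s_1)\geq\Big(\kappa(h-4)+C\sum_\alpha d_\alpha\Big)|s_1|.\]
For large $h$ this is positive when $s_1\neq0$. When $s_1=0$, the numbers $\alpha(s_0)$ are nonpositive and not all zero, so the degree is again positive. Hence $(E,\varphi)$ is stable and defines a variation.

Choose a base point $y$ at which no $\varphi_\alpha$ vanishes, and let $\rG'$ be the Zariski closure of the monodromy. It is reductive, so it is the stabilizer of its invariant tensors. By (H1), it contains the holonomy of $\nabla$, and its Lie algebra contains the values of $\varphi$ and $\varphi^*$ at $y$. The holonomy of $\nabla$ lies in the compact group $\rH_0^\R$. Its Zariski closure is therefore a reductive subgroup of $\rG_0$ to which $E$ reduces holomorphically. By Lemma \ref{lem general} this subgroup is $\rG_0$. Thus $\mathrm{Lie}(\rG')$ contains $\fg_0$ and the $\rG_0$-modules generated by $\varphi(y)$ and $\varphi^*(y)$. These are $\fg_1$ and $\fg_{-1}$, so $\rG'=\rG$.
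\end{proof}

\subsection{Deformations which keep a symmetry of order two}
We now insert many trivial handles and deform while preserving only $\iota^2$.

\begin{proposition}\label{prop family}
For every $M$, there are a surface group $\pi$, a manifold $\cA$ of real dimension at least $M$, and a smooth family of representations $\rho_t:\pi\to\GR$, $t\in\cA$, such that
\begin{enumerate}
\item each $\rho_t$ is the monodromy of a variation of degree $d$ with a fold of order two,
\item $t\mapsto\rho_t$ is an immersion, and
\item there are $\delta_1,\dots,\delta_r\in\pi$ whose images under each $\rho_t$ generate a dense subgroup of $\GR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a variation as in Proposition \ref{prop seed}, with monodromy $\rho_Y$. Apply Lemma \ref{lem fold} at $y_1$ with $m=4$. We get a Riemann surface $Y_j$ and a Hodge bundle $(E,\varphi)$ on it, of degree $d$ and with monodromy $\rho_0=\rho_Y\cs\one^{6j}$. The symmetry $\iota^2$ is neutral at all of its fixed points other than $y_0$. The quotient $Y'=Y_j/\iota^2$ has genus $2h+2j$.

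The deformation complex of the pair is
\[C^\bullet:\quad E(\fg_0)\xrightarrow{\ \ad\varphi\ }E(\fg_1)\otimes K_{Y_j}.\]
It is a direct summand of the complex in (H2), so its $\HH^0$ and $\HH^2$ vanish. Hence the pair has a smooth universal deformation space, and $\iota^2$ acts on this space and on the universal family. Let $\cA$ be a small neighborhood of the origin in the fixed locus. Its tangent space is the invariant part of $\HH^1(C^\bullet)$.

The invariant direct image of $C^\bullet$ on $Y'$ has the form $F_0\to F_1\otimes K_{Y'}$, with $F_i$ of rank $\dim\fg_i$. By neutrality, the pullback of $F_i$ agrees with $E(\fg_i)$ away from $y_0$. Nothing near $y_0$ depends on $j$, so neither does $\deg F_i$. By Riemann--Roch,
\[\dim_\C\cA=(2h+2j-1)(\dim\fg_0+\dim\fg_1)+\deg F_1-\deg F_0.\]
Fix $j$ so large that $\dim_\R\cA>\max(M,8hr)$.

Stability is an open condition, so the points of $\cA$ define variations of degree $d$. Their symmetry of order two remains neutral at the new fixed points, because the identity is isolated among the elements of $\rG_0$ of order at most two. By (H2), and since $\HH^1(C^\bullet)$ is a summand of the tangent space of the Higgs moduli space, their monodromies form a smooth family $\rho_t$ satisfying (2).

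The representations $\rho_t$ near $\rho_0$ cannot all be trivial on the $6j$ new handles. Otherwise their values on the first $8h$ generators would immerse a neighborhood of the origin of $\cA$ in $(\GR)^{8h}$. Hence there are a generator $b$ of the new handles and a sequence $t_n\to0$ such that
\[\rho_{t_n}(b)=\exp\xi_n,\qquad\xi_n\neq0,\qquad\xi_n\to0.\]
We may assume that $\xi_n/|\xi_n|$ converges to some $\xi$. As $\rho_0$ is Zariski dense, there are $\gamma_1,\dots,\gamma_r\in\pi_1(Y_j)$ for which the vectors $\Ad_{\rho_0(\gamma_i)}\xi$ form a basis of $\gR$. Put $\delta_i=\gamma_ib\gamma_i^{-1}$. For large $n$, the elements $\rho_{t_n}(\delta_i)$ lie in $\Omega$ and their logarithms form a basis. The same is true for all $t$ near such a $t_n$. Replace $\cA$ by this neighborhood. Then (3) follows from Proposition \ref{prop BG}, and (1) from Lemma \ref{lem fold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm containing}]
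Apply Proposition \ref{prop family} with $M=r^2+qr$. The map $t\mapsto(\rho_t(\delta_i))_i$ from $\cA$ to $(\GR)^r$ has constant rank on some open set. A fiber $\cA'$ of its restriction to that set is a submanifold of dimension at least $qr$. On $\cA'$ the elements $\rho_t(\delta_i)$ are constant. They generate a dense subgroup $\Lambda$, which lies in $\rho_t(\pi)$ for all $t\in\cA'$.

Fix $t_*\in\cA'$ and let $T$ be the complexified tangent space of $\cA'$ at $t_*$. For $\gamma\in\pi$, let $u(\gamma)\in\Hom(T,\fg)$ be the derivative of $t\mapsto\rho_t(\gamma)\rho_{t_*}(\gamma)^{-1}$. Then $(u,\rho_{t_*})$ is a homomorphism from $\pi$ to $\Hom(T,\fg)\rtimes\rG$. Since $u(\delta_i)=0$, the Zariski closure of its image contains $\rG$. It is therefore $U\rtimes\rG$ for a $\rG$-submodule $U$ of $\Hom(T,\fg)$.

As $\fg$ is irreducible, $U$ consists of the maps which vanish on some subspace of $T$. This subspace is zero, because $t\mapsto\rho_t$ is an immersion. So $u(\pi)$ is Zariski dense in $\Hom(T,\fg)$, and $u(\pi)^q$ is Zariski dense in $\Hom(T,\fg^q)$. Since $\dim T\geq qr$, there are $w_1,\dots,w_q\in\pi$ for which $(u(w_1),\dots,u(w_q))$ is surjective.

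It follows that the image of the map
\[\cA'\to(\GR)^q,\qquad t\mapsto(\rho_t(w_1),\dots,\rho_t(w_q))\]
contains a nonempty open set. As $\Lambda$ is dense, the image contains a point $(\lambda_1g_1,\dots,\lambda_qg_q)$ with $\lambda_i\in\Lambda$. For the corresponding $t$, the group $\rho_t(\pi)$ contains $\Lambda$ and every $g_i$.
\end{proof}

\section{Trivial handles and changes of marking}\label{sec orbits}

This section is purely topological. For $x\in\GR$, we write $(x,1)$ for the representation $a\mapsto x$, $b\mapsto1$ of the fundamental group of the torus.

\subsection{Handle slides and stabilization}
Let $a=a_g$ and $b=b_g$. The quotient of $\pi_g$ by the normal closure of $b$ is $\pi_{g-1}*\langle a\rangle$. View the last handle as a tube attached to a surface of genus $g-1$, with $b$ encircling one foot. Dragging the other foot along a loop gives, for every $\gamma\in\pi_{g-1}$, an element $\phi_\gamma\in\Aut^+(\pi_g)$ which fixes $b$. On the quotient it induces the identity of $\pi_{g-1}$ and $a\mapsto\gamma a$. Hence
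\begin{equation}\label{eq slide}
\rho\cs(x,1)\ \text{ is equivalent to }\ \rho\cs(\rho(\gamma)x,1).
\end{equation}

We recall the theorem of Livingston and Zimmermann, with its short proof.

\begin{proposition}[\cite{Livingston,Zimmermann}]\label{prop Livingston}
Let $\rho_i:\pi_{n_i}\to\Gamma$, $i=1,2$, be surjections onto a discrete group which send the fundamental classes to the same element of $H_2(\Gamma,\Z)$. Then $\rho_1\cs\one^{g-n_1}$ and $\rho_2\cs\one^{g-n_2}$ are equivalent for all large $g$.
\end{proposition}
\begin{proof}
The group $H_2(\Gamma,\Z)$ is the oriented bordism group of surfaces in $B\Gamma$. So the two surfaces cobound a connected $3$-manifold mapping to $B\Gamma$. It has a handle decomposition in which $1$-handles are followed by $2$-handles. The middle surface is obtained from either end by attaching tubes. For each $i$, its representation is therefore equivalent to one of the form $\rho_i\cs(x_1,1)\cs\cdots\cs(x_l,1)$ with $x_j\in\Gamma$. Since $\rho_i$ is surjective, handle slides replace each $x_j$ by $1$, and a change of base point is realized by an inner automorphism.
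\end{proof}

We also need a continuous analogue.

\begin{lemma}\label{lem connected}
If $\rho,\rho'\in\cR_n$ satisfy $c(\rho)=c(\rho')$, then for some $k$ there is a path in $\cR_{n+k}$ from $\rho\cs\one^k$ to $\rho'\cs\one^k$.
\end{lemma}
\begin{proof}
Let $\mu_m:(\GR)^{2m}\to\GR$ be the product of $m$ commutators. Choose $x_1,\dots,x_m$ so that the images of the maps $\Ad_{x_i}-1$ span $\gR$. Then $\mu_m$ is a submersion at $\theta=(x_1,1,\dots,x_m,1)$. So it has a continuous section $\psi$ over a neighborhood $V$ of $1$, with $\psi(1)=\theta$.

Choose a path $\eta_t$ from $\rho$ to $\rho'$ in $(\GR)^{2n}$. The based loop $\lambda(t)=\mu_n(\eta_t)^{-1}$ is null-homotopic because $c(\rho)=c(\rho')$. Subdividing a null-homotopy, we write it as a pointwise product $\lambda_1\cdots\lambda_N$ of based loops in $V$. Then
\[\big(\eta_t,\psi(\lambda_1(t)),\dots,\psi(\lambda_N(t))\big)\]
is a path of representations from $\rho\cs\theta\cs\cdots\cs\theta$ to $\rho'\cs\theta\cs\cdots\cs\theta$. Finally, $\theta$ is joined to $\one^m$ by moving each $x_i$ to $1$.
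\end{proof}

\subsection{Twisting along elliptic curves}
Since $\GR$ is of Hodge type, it has a compact Cartan subgroup $\rT$. The conjugates of the regular elements of $\rT$ form a nonempty open set $\Ell\subset\GR$. Each $y\in\Ell$ lies in a unique conjugate $\rT_y$ of $\rT$. Its Lie algebra $\ft_y$ depends analytically on $y$, and $\ft_y^\perp$ is the image of $1-\Ad_y$. We call $y$ \emph{irrational} if its powers are dense in $\rT_y$. Almost every element of $\Ell$ is irrational. As $\gR$ is simple,
\begin{equation}\label{eq span}
\text{the spaces $\ft_y$ span $\gR$ when $y$ runs over a dense subset of $\Ell$.}
\end{equation}

\begin{lemma}\label{lem cocycle}
Let $\rho'\in\cR_{g-1}$ be dense. Let $x\in\GR$ be such that every element of $\rho'(\pi_{g-1})x\cap\Ell$ is irrational, and put $\rho=\rho'\cs(x,1)$. Let $u:\pi_g\to\gR$ be a cocycle for $\Ad\rho$. Suppose that $u(c)\perp\ft_{\rho(c)}$ for every $c$ in the $\Aut^+(\pi_g)$-orbit of $a$ such that $\rho(c)$ is an irrational element of $\Ell$. Then $u$ is a coboundary.
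\end{lemma}
\begin{proof}
Let $\gamma\in\pi_{g-1}$ be such that $y=\rho'(\gamma)x$ lies in $\Ell$. These $y$ are dense in $\Ell$. The hypothesis applies both to $c=\phi_\gamma(a)$ and to $cb=\phi_\gamma(ab)$, since $a\mapsto ab$ is a Dehn twist. From $u(cb)=u(c)+\Ad_yu(b)$ we get $u(b)\perp\ft_y$. By \eqref{eq span}, $u(b)=0$. Hence the homomorphism $\hat\rho=(u,\rho):\pi_g\to\fg\rtimes\rG$ factors through $\pi_{g-1}*\langle a\rangle$, and
\begin{equation}\label{eq perp}
u(\gamma a)\perp\ft_y\quad\text{whenever }y=\rho'(\gamma)x\in\Ell.
\end{equation}

For a neighborhood $V$ of $1$ in $\GR$, consider the Zariski closure of the set $\{\hat\rho(\gamma)\mid\gamma\in\pi_{g-1},\ \rho'(\gamma)\in V\}$. By Noetherianity it is a fixed subvariety $\mathrm M$ for all small $V$. It follows that $\mathrm M$ is a subgroup normalized by $\hat\rho(\pi_{g-1})$. It maps onto $\rG$ because $\rho'$ is dense. So $\mathrm M\cap\fg$ is a $\rG$-submodule of $\fg$.

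Suppose that $\mathrm M\supset\fg$. Consider the regular function $P(v,y)=\tr(\ad v\circ\Ad_y)$ on $\fg\rtimes\rG$, which is the differential of $\tr\Ad$. It vanishes when $v$ is in the image of $1-\Ad_y$. Fix $\gamma$ with $y=\rho'(\gamma)x\in\Ell$, and take $V$ so small that $Vy\subset\Ell$. By \eqref{eq perp}, $P$ vanishes on $\mathrm M\hat\rho(\gamma a)$. Hence $P(v,y)=0$ for all $v$. This holds for a dense set of $y\in\Ell$, so $\tr\Ad$ is constant, which is absurd.

Thus $\mathrm M\cap\fg=0$. Then $\mathrm M$ is a Levi subgroup of $\fg\rtimes\rG$. It is conjugate to $\rG$ and is its own normalizer, so it contains $\hat\rho(\pi_{g-1})$. This says that $u$ is a coboundary on $\pi_{g-1}$. Coboundaries satisfy the hypothesis of the lemma, so we may assume $u=0$ on $\pi_{g-1}$. Now $u(\gamma a)=\Ad_y\Ad_x^{-1}u(a)$, and \eqref{eq perp} and \eqref{eq span} give $u(a)=0$.
\end{proof}

\begin{proposition}\label{prop interior}
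Let $Z\subset\cR_g$ be closed and invariant under equivalence and conjugation. If $\rho'\in\cR_{g-1}$ is dense and $\rho'\cs\one^1\in Z$, then $\rho'\cs\one^1$ is an interior point of $Z$.
\end{proposition}
\begin{proof}
Almost every $x$ satisfies the assumption of Lemma \ref{lem cocycle}; fix one. By \eqref{eq slide}, $\rho=\rho'\cs(x,1)$ is a limit of representations equivalent to $\rho'\cs\one^1$. So $\rho\in Z$, and it suffices to show that $\rho$ is an interior point.

Since $\rho$ is dense, $\cR_g$ is an analytic manifold near $\rho$, with tangent space the space of cocycles. The cup product and $B$ define a nondegenerate form on $H^1(\pi_g,\gR)$ \cite{Goldman84}. Let $\phi\in\Aut^+(\pi_g)$ and $c=\phi(a)$, suppose that $\rho(c)$ is an irrational element of $\Ell$, and let $\xi\in\ft_{\rho(c)}$. For $\eta$ near $\rho$, let $\xi(\eta)$ be the projection of $\xi$ to $\ft_{\eta(c)}$. Define a representation $F^t(\eta)$ by
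\[\phi(b)\mapsto\eta(\phi(b))\exp(t\xi(\eta)),\]
keeping the values of $\eta$ on the images under $\phi$ of the other generators. If $\eta(c)$ is irrational, then $F^t(\eta)$ is a limit of images of $\eta$ under powers of the Dehn twist along $c$. Hence
\begin{equation}\label{eq flow}
\eta\in Z\text{ and $\eta(c)$ irrational}\quad\Longrightarrow\quad F^t(\eta)\in Z.
\end{equation}

By Goldman's formula \cite{Goldman86}, the velocity of $F^t(\rho)$ at $t=0$ pairs with the class of a cocycle $u$ to give $\pm B(\xi,u(c))$. By Lemma \ref{lem cocycle}, these velocities span $H^1(\pi_g,\gR)$. Choose finitely many such flows $F_1,\dots,F_N$, with curves $c_1,\dots,c_N$, whose velocities span. On a small cube, put
\[\Psi_i(t_1,\dots,t_i)=F_i^{t_i}\circ\cdots\circ F_1^{t_1}(\rho).\]

We claim that $\Psi_i$ takes values in $Z$. Assume this for $i-1$. The element $\Psi_{i-1}(t)(c_i)$ is conjugate to an element of $\rT$ which depends analytically on $t$ and is irrational at $t=0$. Each nontrivial character of $\rT$ therefore takes the value $1$ on it only along a proper analytic subset of the cube. So $\Psi_{i-1}(t)(c_i)$ is irrational for a dense set of $t$. The claim follows from \eqref{eq flow}, since $Z$ is closed.

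Finally, the map $(z,t)\mapsto z\Psi_N(t)z^{-1}$, with $z\in\GR$, takes values in $Z$ and is a submersion at $(1,0)$.
\end{proof}

\begin{corollary}\label{cor closure}
Let $\rho_1\in\cR_{n_1}$ be dense and let $\rho_2\in\cR_{n_2}$ satisfy $c(\rho_2)=c(\rho_1)$. For all large $g$, the closure of the equivalence class of $\rho_1\cs\one^{g-n_1}$ contains $\rho_2\cs\one^{g-n_2}$. If $\rho_2$ is dense, the closure contains a neighborhood of this point.
\end{corollary}
\begin{proof}
By Lemma \ref{lem connected}, after adding trivial handles we may assume that $n_1=n_2=n$ and that there is a path $\rho_t$, $1\leq t\leq2$, in $\cR_n$. Let $\xi_1,\dots,\xi_r$ be a basis of $\gR$ consisting of short vectors. By Proposition \ref{prop BG},
\[\theta_s=(\exp s\xi_1,1)\cs\cdots\cs(\exp s\xi_r,1)\]
is dense for $0<s\leq1$, while $\theta_0=\one^r$.

Let $g=n+r+l$ with $l\geq1$, and let $Z$ be the closure in the statement. It is invariant under conjugation by the dense group $\rho_1(\pi_n)$, and hence by $\GR$. Consider the path which follows $\rho_1\cs\theta_s\cs\one^l$ as $s$ increases from $0$ to $1$, then $\rho_t\cs\theta_1\cs\one^l$, and then $\rho_2\cs\theta_s\cs\one^l$ as $s$ decreases to $0$. The set of times at which this path lies in $Z$ is closed and contains the initial time. By Proposition \ref{prop interior} it is also open, except possibly at the final time. So the whole path lies in $Z$. If $\rho_2$ is dense, Proposition \ref{prop interior} applies at the final time as well.
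\end{proof}

\section{Realization results and the Toledo invariant}

\subsection{Realizing a representation}
Theorem A is the combination of Lemma \ref{lem degrees} with the following statement.

\begin{theorem}\label{thm realization}
For $\rho\in\cR_n$ and $d\in\pi_1(\rG_0)$, the following are equivalent.
\begin{enumerate}
\item The degree $d$ is negative and $[d]=c(\rho)$.
\item For all large $k$, every neighborhood of $\one^k$ in $\cR_k$ contains a dense representation $\varepsilon$ with $\rho\cs\varepsilon\in\Mon_{n+k}(D,d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Then $d$ is negative by Lemma \ref{lem necessary}. Since $c(\varepsilon)=0$ for $\varepsilon$ near $\one^k$, we also have $[d]=c(\rho)$.

Assume (1). By Theorem \ref{thm containing}, there is a variation of degree $d$, with a fold of order two, whose monodromy $\rho_*$ has dense image $\Gamma\supset\rho(\pi_n)$. By Lemma \ref{lem fold}, every $\rho_*\cs\one^j$ is the monodromy of a variation of degree $d$.

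Let $\bar\rho$ be the composition of $\rho$ with an orientation reversing automorphism of $\pi_n$, and regard $\Gamma$ as a discrete group. Both $\rho_*$ and $\rho\cs\bar\rho\cs\rho_*$ are surjections onto $\Gamma$, and they define the same class in $H_2(\Gamma,\Z)$. For large $k$, let $\varepsilon_0\in\cR_k$ be obtained by adding trivial handles to $\bar\rho\cs\rho_*$. By Proposition \ref{prop Livingston},
\[\rho\cs\varepsilon_0\in\Mon_{n+k}(D,d).\]

The representation $\bar\rho\cs\rho_*$ is dense, and its topological class is $-c(\rho)+[d]=0$. By Corollary \ref{cor closure}, for large $k$ every neighborhood of $\one^k$ contains a representation $\varepsilon$ equivalent to $\varepsilon_0$. The equivalence is induced by a diffeomorphism which is the identity on a disc. Forming the connected sum inside this disc, we see that $\rho\cs\varepsilon$ is equivalent to $\rho\cs\varepsilon_0$. So it lies in $\Mon_{n+k}(D,d)$.
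\end{proof}

\begin{theorem}\label{thm dense}
Let $D_1,\dots,D_N$ be period domains of $\GR$, and let $d_i$ be a negative degree for $D_i$. Let $\rho\in\cR_n$ be dense, and assume that $[d_i]=c(\rho)$ for all $i$. For all large $g$, there is a neighborhood of $\rho\cs\one^{g-n}$ in $\cR_g$ in which every $\Mon_g(D_i,d_i)$ is dense.
\end{theorem}
\begin{proof}
By Theorem \ref{thm containing} and Lemma \ref{lem fold}, for each $i$ there is a dense representation $\rho_i$ such that every $\rho_i\cs\one^j$ is the monodromy of a variation in $D_i$ of degree $d_i$. Apply Corollary \ref{cor closure} to $\rho_i$ and $\rho$, and intersect the $N$ neighborhoods.
\end{proof}

Taking $\rho=\rho_1$ gives the first statement of Theorem B.

\begin{remark}\label{rem codim}
By (H2) and Riemann--Roch, the variations of degree $d$ with Zariski dense monodromy on surfaces of genus $g$ depend on
\[(g-1)(3+\dim\fg_0+\dim\fg_1)+\deg E(\fg_1)\]
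complex parameters. The real character variety has real dimension $2(g-1)\dim\fg$. If $\fg_2\neq0$, then $\dim\fg-\dim\fg_0-\dim\fg_1\geq4$. So in this case the dense sets of Theorem \ref{thm dense} have codimension growing linearly with $g$.
\end{remark}

\subsection{The Toledo invariant and area}
The projection of a period map to $\GR/\rH^\R$ is a weakly conformal harmonic map. Its area on a fundamental domain is a fixed positive multiple of $|\tau|$ (see \cite[\S5]{BCGT}).

\begin{corollary}\label{cor dichotomy}
If $\fg_2=0$, then the Toledo invariant of a variation is given by a locally constant function on $\cR_g$, and its harmonic map minimizes area among equivariant maps. If $\fg_2\neq0$, then for all large $g$ the following hold.
\begin{enumerate}
\item No continuous function on $\cR_g$ takes the value $\tau(d)$ on $\Mon_g(D,d)$ for every $d$.
\item For every $\delta>0$ there is a variation of genus $g$, with dense monodromy, which admits an equivariant map to $\GR/\rH^\R$ of area less than $\delta$ times the area of its harmonic map.
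\end{enumerate}
\end{corollary}
\begin{proof}
If $\fg_2=0$, then $d$ is determined by $c(\rho)$. The period map is a holomorphic map to the K\"ahler manifold $\GR/\rH^\R$, so it minimizes area by Wirtinger's inequality and Stokes' theorem.

Suppose $\fg_2\neq0$. By Lemma \ref{lem degrees} there are negative degrees $d,d'$ of class zero with $\tau(d)\neq\tau(d')$. By Theorem \ref{thm dense}, the sets $\Mon_g(D,d)$ and $\Mon_g(D,d')$ are dense in a common open set. This proves (1).

By Theorem \ref{thm realization}, $\one^g$ is a limit of dense representations $\rho_j\in\Mon_g(D,d)$. Using a partition of unity, one constructs $\rho_j$-equivariant maps which converge smoothly on compact sets to a constant map. Their areas tend to zero. The area of the harmonic maps is a positive constant determined by $d$. This proves (2).
\end{proof}

\subsection{Integral variations}
Let $L$ be the primitive second cohomology lattice of a smooth surface of degree $e$ in $\mathbb P^3$. Its Hodge numbers are $(p,q,p)$ with $p=\binom{e-1}{3}$ and $q=h^{1,1}-1$, so its period domain is the one in Example \ref{ex weight two}. We say that a variation \emph{comes from surfaces of degree $e$} if, outside finitely many points, it is the primitive cohomology of an algebraic family of such surfaces.

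\begin{theorem}\label{thm integral}
If $e$ is sufficiently large, there is a subgroup $\Gamma<\mathrm O(L)\cap\rSO_0(2p,q)$ of finite index, with $H_2(\Gamma,\Z)$ finite, which has the following property. Let $\rho:\pi_n\to\Gamma$ be a surjection which sends the fundamental class to zero, and let $N\geq1$. For all large $k$, the representation $\rho\cs\one^k$ is the monodromy of $N$ variations which come from surfaces of degree $e$ and whose Toledo invariants are nonzero and in the ratio $1:2:\dots:N$.
\end{theorem}
\begin{proof}
Take a Lefschetz pencil of surfaces of degree $e\geq4$. It has $e(e-1)^2$ singular members, an even number, and the local monodromies are reflections. By a theorem of Beauville \cite{Beauville}, its monodromy group has finite index in $\mathrm O(L)$. On the double cover of $\mathbb P^1$ branched at the singular values, the local monodromies are trivial, so the variation extends across the punctures \cite{Griffiths}. After a further finite unramified cover, we obtain a variation on a compact Riemann surface $X$ whose monodromy group $\Gamma$ lies in $\rSO_0(2p,q)$. As $\Gamma$ is infinite, the period map is not constant. Hence its Toledo invariant $\tau_0$ is nonzero.

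Both $p$ and $q$ tend to infinity with $e$, and so does the rational Witt index of $L$. By Borel's stability theorem \cite{Borel}, for large $e$ the space $H^2(\Gamma,\R)$ is the second cohomology of the compact dual symmetric space. This is the Grassmannian of oriented $2p$-planes in $\R^{2p+q}$, whose second real cohomology vanishes. As $\Gamma$ is finitely presented, $H_2(\Gamma,\Z)$ is finite. Let $m_0\geq2$ be a multiple of its order.

For $1\leq i\leq N$, join $im_0$ copies of $X$ in a chain, gluing consecutive copies crosswise along disjoint slits. This gives a branched cover $X_i\to X$ of degree $im_0$ which has simple branch points and is surjective on fundamental groups. The pulled back variation has Toledo invariant $im_0\tau_0$. Its monodromy $\rho_i$ is a surjection onto $\Gamma$ whose class in $H_2(\Gamma,\Z)$ is zero.

This variation has a fold of order two at each ramification point. Applied there, the construction of Lemma \ref{lem fold} produces further branched covers of $X$. So every $\rho_i\cs\one^j$ is the monodromy of a variation which comes from surfaces of degree $e$ and has Toledo invariant $im_0\tau_0$. By Proposition \ref{prop Livingston}, for large $k$ and for each $i$, the representation $\rho\cs\one^k$ is equivalent to one of the $\rho_i\cs\one^j$.
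\end{proof}

\begin{example}
Let $x_1,\dots,x_n$ generate $\Gamma$. The theorem applies to $\rho=(x_1,1)\cs\cdots\cs(x_n,1)$. Thus a local system which extends over a handlebody can underlie a nonconstant variation of geometric origin. This cannot happen in a Hermitian symmetric domain, where the Toledo invariant of such a local system is zero.
\end{example}

\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville.
Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes.
In {\em Complex analysis and algebraic geometry}, Lecture Notes in Math. 1194, pages 8--18. Springer, 1986.

\bibitem{BCGT}
O.~Biquard, B.~Collier, O.~Garc\'{\i}a-Prada, and D.~Toledo.
Arakelov--Milnor inequalities and maximal variations of Hodge structure.
{\em Compos. Math.}, 159:1005--1041, 2023. Section numbers refer to the preprint of February 2021.

\bibitem{Borel}
A.~Borel.
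Stable real cohomology of arithmetic groups.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:235--272, 1974.

\bibitem{BreuillardGelander}
E.~Breuillard and T.~Gelander.
On dense free subgroups of Lie groups.
{\em J. Algebra}, 261:448--467, 2003.

\bibitem{CTW}
B.~Collier, J.~Toulisse, and R.~Wentworth.
Higgs bundles, isomonodromic leaves and minimal surfaces.
arXiv:2512.07152, 2025.

\bibitem{DeroinTholozan}
B.~Deroin and N.~Tholozan.
Holonomies of hyperbolic surfaces with one branch point.
arXiv:2610.42079, 2026.

\bibitem{DunfieldThurston}
N.~Dunfield and W.~Thurston.
Finite covers of random 3-manifolds.
{\em Invent. Math.}, 166:457--521, 2006.

\bibitem{Faraco}
G.~Faraco.
Geometrising discrete representations in $\mathrm{PSL}(2,\R)$.
arXiv:2611.28570, 2026.

\bibitem{GGM}
O.~Garc\'{\i}a-Prada, P.~Gothen, and I.~Mundet i Riera.
The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations.
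arXiv:0909.4487, 2009.

\bibitem{GelanderMinsky}
T.~Gelander and Y.~Minsky.
The dynamics of $\mathrm{Aut}(F_n)$ on redundant representations.
{\em Groups Geom. Dyn.}, 7:557--576, 2013.

\bibitem{Goldman84}
W.~Goldman.
The symplectic nature of fundamental groups of surfaces.
{\em Adv. Math.}, 54:200--225, 1984.

\bibitem{Goldman86}
W.~Goldman.
Invariant functions on Lie groups and Hamiltonian flows of surface group representations.
{\em Invent. Math.}, 85:263--302, 1986.

\bibitem{GoldmanXia}
W.~Goldman and E.~Xia.
Ergodicity of mapping class group actions on $\mathrm{SU}(2)$-character varieties.
In {\em Geometry, rigidity, and group actions}, pages 591--608. Univ. Chicago Press, 2011.

\bibitem{Griffiths}
P.~Griffiths.
Periods of integrals on algebraic manifolds, III.
{\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 38:125--180, 1970.

\bibitem{Haupt}
O.~Haupt.
Ein Satz \"uber die Abelschen Integrale 1. Gattung.
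{\em Math. Z.}, 6:219--237, 1920.

\bibitem{selfduality}
N.~Hitchin.
The self-duality equations on a Riemann surface.
{\em Proc. London Math. Soc. (3)}, 55:59--126, 1987.

\bibitem{HSYZ}
T.~Hu, R.~Sun, J.~Yang, and K.~Zuo.
Isomonodromic deformations of Higgs bundles and characterization of the non-abelian Noether--Lefschetz locus.
arXiv:2606.18768, 2026.

\bibitem{Kapovich}
M.~Kapovich.
Periods of abelian differentials and dynamics.
In {\em Dynamics: topology and numbers}, Contemp. Math. 744, pages 297--315. Amer. Math. Soc., 2020.

\bibitem{LandesmanLitt}
A.~Landesman and D.~Litt.
Geometric local systems on very general curves and isomonodromy.
{\em J. Amer. Math. Soc.}, 37:683--729, 2024.

\bibitem{Lange}
H.~Lange.
Zur Klassifikation von Regelmannigfaltigkeiten.
{\em Math. Ann.}, 262:447--459, 1983.

\bibitem{Lin}
Y.~Lin.
Goldman's ergodicity conjecture and branched developing maps.
arXiv:2611.20374, 2026.

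\bibitem{Livingston}
C.~Livingston.
Stabilizing surface symmetries.
{\em Michigan Math. J.}, 32:249--255, 1985.

\bibitem{MarcheWolff}
J.~March\'e and M.~Wolff.
The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2.
{\em Duke Math. J.}, 165:371--412, 2016.

\bibitem{SimpsonVHS}
C.~Simpson.
Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization.
{\em J. Amer. Math. Soc.}, 1:867--918, 1988.

\bibitem{localsystems}
C.~Simpson.
Higgs bundles and local systems.
{\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 75:5--95, 1992.

\bibitem{SimpsonFiltration}
C.~Simpson.
The Hodge filtration on nonabelian cohomology.
In {\em Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2, pages 217--281. Amer. Math. Soc., 1997.

\bibitem{Zimmermann}
B.~Zimmermann.
Surfaces and the second homology of a group.
{\em Monatsh. Math.}, 104:247--253, 1987.

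\end{thebibliography}
\end{document}
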